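# On order selection in autoregressive prediction under long memory and martingale difference errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice of the order of an autoregression fitted by least squares to a stationary series. Shibata proved that AIC is asymptotically efficient when the series has short memory and the candidate orders are $o(\sqrt n)$. For fractional processes the best order is of size $\sqrt n$, which lies outside this range. We prove that AIC, FPE, Mallows' criterion and generalized cross validation are asymptotically efficient, over all orders up to $n$ divided by a power of $\log n$, whenever the spectral measure is doubling. This covers long memory, seasonal long memory and spectral zeros of any finite order. The innovations are martingale differences with four moments. We also construct a purely nondeterministic Gaussian process for which AIC is not efficient, so some spectral condition is needed. For fractional noise with ARCH(1) innovations and memory parameter $d$, the selected order is equivalent to $|d|\sqrt n$.

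## 1 Introduction

A standard way to forecast a stationary series is to fit an autoregression by least squares. The series is seldom an autoregression of finite order, so the order acts as a smoothing parameter. It is usually chosen by the FPE or AIC criteria of Akaike (1970, 1974), by Mallows' criterion, or by generalized cross validation (GCV).

The main justification of this practice is due to Shibata (1980). He proved that the excess prediction error at the order selected by AIC is equivalent to the smallest excess error among the candidate orders. He assumed a Gaussian process whose autoregressive coefficients are summable and whose spectral density is bounded above and below. The largest candidate order was $o(\sqrt n)$.

Normality was removed by Karagrigoriou (1997) and Lee and Karagrigoriou (2001). Ing and Wei (2005) treated prediction of the observed realization, and Ing, Sin and Yu (2012) allowed an integer number of unit roots. Jirak and Köstenberger (2024) replaced independence of the innovations by weak dependence conditions, which exclude long memory. The work closest to ours is that of Poskitt (2007). It gives an optimality property of AIC for fractional and non-invertible processes, again among orders that are $o(\sqrt n)$.

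Two facts make the case of long memory different from the classical one.

- For fractional noise with parameter $d$, the best order is equivalent to $|d|\sqrt n$. Every order that is $o(\sqrt n)$ is worse by an unbounded factor. Optimality within that range therefore does not tell us whether AIC finds a good predictor.
- Classical proofs control the sample covariance matrix in the Frobenius norm. This fails at order $\sqrt n$, even for white noise. Under long memory the population covariance matrix is, in addition, ill conditioned.

We prove efficiency for every doubling spectral measure and for candidate orders almost as large as $n$. To our knowledge, this is the first efficiency theorem under long memory whose range contains the best order. It holds for an independent realization, for the observed sample and for the continuation of that sample. We also show that efficiency can fail without the doubling condition.

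The method comes from Benhenni, Girard and Louhichi (2020), who studied bandwidth selection for a deterministic trend with martingale difference errors. They observe that the gap between a Mallows-type criterion and the loss consists of linear and quadratic forms in the errors. They bound these forms by repeated use of Burkholder's inequality, and obtain uniformity in the smoothing parameter by chaining.

In an autoregression the design is itself built from the errors. We therefore apply their idea to a form of degree four and to a quadratic form with matrix coefficients. For the latter we use a domination argument of the kind found in Kwapień and Woyczyński (1992), the iterated noncommutative Khintchine inequality of Haagerup and Pisier (1993), and the matrix Freedman inequality of Tropp (2011). The spectral measure enters only through a bound on its Christoffel function, of a type due to Mastroianni and Totik (2000).

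Section 2 defines the model, the losses and the criteria. Section 3 states the results, and Subsection 3.1 applies them to fractional noise with ARCH(1) innovations. Section 4 contains the proofs.

## 2 Model and notations

Let $(X_t)_{t\in\mathbb Z}$ be a centered, purely nondeterministic stationary process with Wold decomposition
$$X_t=\sum_{u\ge0}\psi_u\epsilon_{t-u},\qquad \psi_0=1,\quad \sum_u\psi_u^2<\infty,\quad \sigma^2=\mathbb E\epsilon_0^2>0. \tag{2.1}$$
Put $\mathcal F_t=\sigma(\epsilon_s,\ s\le t)$ and $m_t=X_t-\epsilon_t$. When $(\epsilon_t)$ is a martingale difference sequence (MDS), $m_t=\mathbb E(X_t\mid\mathcal F_{t-1})$.

We observe $X_{1-K},\dots,X_n$, where $K=K_n\ge1$ is the largest candidate order. For $1\le k\le K$, let $\hat a(k)$ be the least squares coefficients in the regression of $X_t$ on $X_{t-1},\dots,X_{t-k}$ over $t=1,\dots,n$. If they are not unique, take those of minimal norm. Define
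$$\hat m_t(k)=\sum_{j=1}^k\hat a_j(k)X_{t-j},\qquad \hat\sigma_k^2=\frac1n\sum_{t=1}^n\big(X_t-\hat m_t(k)\big)^2 .$$

We consider three losses. The first is Shibata's excess prediction error for an independent copy $\tilde X$ of the process,
$$Q_n(k)=\mathbb E\Big[\Big(\tilde X_0-\sum_{j=1}^k\hat a_j(k)\tilde X_{-j}\Big)^2\ \Big|\ X\Big]-\sigma^2 .$$
The other two are the average squared errors on the sample and on its continuation,
$$T_n(k)=\frac1n\sum_{t=1}^n\big(\hat m_t(k)-m_t\big)^2,\qquad T_n^+(k)=\frac1n\sum_{t=n+1}^{2n}\big(\hat m_t(k)-m_t\big)^2 .$$
Let $\sigma_k^2$ be the error variance of the best linear predictor of order $k$, and let $b_k=\sigma_k^2-\sigma^2$. The deterministic benchmark is
$$L_n(k)=b_k+\frac{k\sigma^2}{n},\qquad L_n^*=\min_{1\le k\le K}L_n(k).$$

The selected order $\hat k$ is the smallest minimizer over $1\le k\le K$ of one of the criteria
$$\mathrm{Cr}(k)=\hat\sigma_k^2\,\Xi(k/n)\qquad\text{or}\qquad \mathrm{Cr}(k)=\hat\sigma_k^2+2\tilde\sigma^2k/n. \tag{2.2}$$
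In the first, $\Xi(t)=1+2t+o(t)$ as $t\to0$. The choices $e^{2t}$, $(1+t)/(1-t)$, $1+2t$ and $(1-t)^{-2}$ give AIC, FPE, Shibata's criterion and GCV. The second is Mallows' criterion, where $\tilde\sigma^2$ is any consistent estimator of $\sigma^2$ that does not depend on $k$.

Let $\psi(z)=\sum_u\psi_uz^u$. The spectral density is $f(\lambda)=|\psi(e^{i\lambda})|^2$ and the spectral measure is $\mu(d\lambda)=f(\lambda)\,d\lambda/2\pi$. Let $J(\lambda,h)$ be the arc with center $\lambda$ and radius $h$. The measure $\mu$ is *doubling* if, for some $D<\infty$,
$$\mu\big(J(\lambda,2h)\big)\le D\,\mu\big(J(\lambda,h)\big)\qquad\text{for all }\lambda\text{ and all }h>0. \tag{2.3}$$
This implies that, for some $\delta\in(0,1]$ and $C<\infty$,
$$\mu\big(J(\lambda,h)\big)\le C\,(h/h')^{\delta}\,\mu\big(J(\lambda,h')\big),\qquad 0<h\le h'\le\pi. \tag{2.4}$$
Indeed, $J(\lambda,h)\subset J(\lambda+2h,4h)$, so the adjacent arc $J(\lambda+2h,h)$ has mass at least $D^{-2}\mu(J(\lambda,h))$. Hence $\mu(J(\lambda,3h))\ge(1+D^{-2})\mu(J(\lambda,h))$ when $3h\le\pi$, and (2.4) follows by iteration.

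## 3 Main results and applications

We work under the following assumptions.

**Conditions (C).**

**(C1)** $(\epsilon_t)$ is a strictly stationary MDS with $\mathbb E\epsilon_0^4<\infty$, and
$$\sup_{a\ge0}\ \sum_{i\ge0}\big|\mathrm{Cov}\big((\epsilon_0^2-a)_+,(\epsilon_i^2-a)_+\big)\big|<\infty .$$

**(C2)** The process is not an autoregression of finite order, that is, $b_k>0$ for all $k$.

**(C3)** The measure $\mu$ is doubling and $(K/n)^{\delta}(\log n)^6\to0$, with $\delta$ as in (2.4).

The restriction on $K$ holds, whatever $\delta$ is, if $K\le n^{c}$ for some $c<1$. The first result shows that the three losses are uniformly equivalent to $L_n$.

**Proposition 3.1.** *Assume Conditions (C), and let $R_n$ be any of $Q_n$, $T_n$, $T_n^+$. Then*
$$\max_{1\le k\le K}\Big|\frac{R_n(k)}{L_n(k)}-1\Big|\longrightarrow0\quad\text{in probability.}$$

Thus no choice of order, even one depending on the data, has a loss asymptotically smaller than $L_n^*$. The main theorem states that the usual criteria attain this bound.

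**Theorem 3.1.** *Assume Conditions (C). Let $\hat k$ be selected by any criterion in (2.2), and let $R_n$ be any of $Q_n$, $T_n$, $T_n^+$. Then each of the ratios*
$$\frac{L_n(\hat k)}{L_n^*},\qquad \frac{R_n(\hat k)}{L_n^*},\qquad \frac{R_n(\hat k)}{\min_{1\le k\le K}R_n(k)}$$
*tends to $1$ in probability.*

If $f$ is bounded above and below, then $\delta=1$ and any $K=o(n/\log^6n)$ is allowed. The theorem therefore contains Shibata's and enlarges its range of orders under short memory too. It requires no smoothness of $f$ and no summability of the autoregressive coefficients. Like Shibata's theorem, it is a statement in probability. We do not treat the unconditional mean squared error at the single date $n+1$, which is the quantity studied by Ing and Wei (2005).

The next result shows that the doubling condition cannot simply be dropped.

**Theorem 3.2.** *There is a Gaussian process of the form (2.1), with $f\ge1$, that satisfies (C1) and (C2) and has the following property. For $K=\lfloor\sqrt n\rfloor$, the order selected by AIC satisfies*
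$$\limsup_{n\to\infty}\ \mathbb P\Big(Q_n(\hat k)>2\min_{1\le k\le K}Q_n(k)\Big)>0 .$$

**Remark 3.1.** Standard examples of doubling densities (see Mastroianni and Totik, 2000) are
$$f(\lambda)=g(\lambda)\prod_{j=1}^{p}|e^{i\lambda}-e^{i\lambda_j}|^{-2d_j},\qquad d_j<1/2,$$
where the $\lambda_j$ are distinct and $g$ is bounded above and below. They include stationary ARFIMA and Gegenbauer processes, fractional Gaussian noise and moving averages with unit roots.

Condition (C1) holds for i.i.d. innovations with four moments. By Davydov's covariance inequality, it also holds for a strongly mixing stationary MDS if $\mathbb E|\epsilon_0|^{4+\gamma}<\infty$ and the mixing coefficients satisfy $\sum_i\alpha_i^{\gamma/(4+\gamma)}<\infty$, for some $\gamma>0$.

### 3.1 Application to fractional noise with ARCH(1) innovations

Let $B$ be the backshift operator and let $(\zeta_t)$ be i.i.d. standard normal. Consider the stationary process
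$$X_t=(1-B)^{-d}\epsilon_t,\qquad \epsilon_t=\zeta_t\sqrt{\sigma^2(1-\alpha)+\alpha\epsilon_{t-1}^2}. \tag{3.1}$$

**Proposition 3.2.** *Suppose that $0<|d|<1/2$, that $0\le\alpha<1/\sqrt3$, and that $\sqrt n\le K\le n^c$ for some $c<1$. Then the conclusions of Proposition 3.1 and Theorem 3.1 hold, and*
$$\frac{\hat k}{\sqrt n}\longrightarrow|d|,\qquad \sqrt n\,R_n(\hat k)\longrightarrow2|d|\sigma^2\qquad\text{in probability.}$$

**Proof of Proposition 3.2.** The innovations form a stationary MDS, and $\mathbb E\epsilon_0^4<\infty$ because $3\alpha^2<1$ (Engle, 1982). By (3.1), $\epsilon_i^2$ is an affine function of $\epsilon_0^2$, with coefficients independent of $\epsilon_0$. Its slope $\alpha^i\zeta_1^2\cdots\zeta_i^2$ has mean $\alpha^i$. So if $g$ is $1$-Lipschitz, then $x\mapsto\mathbb E(g(\epsilon_i^2)\mid\epsilon_0^2=x)$ is $\alpha^i$-Lipschitz, and
$$|\mathrm{Cov}(g(\epsilon_0^2),g(\epsilon_i^2))|\le\alpha^i\,\mathrm{Var}(\epsilon_0^2).$$
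This gives (C1). Condition (C3) follows from Remark 3.1.

The partial autocorrelation at lag $j$ is $d/(j-d)$ (Hosking, 1981). Hence
$$b_k=\sum_{j>k}\sigma_{j-1}^2\frac{d^2}{(j-d)^2}\sim\frac{\sigma^2d^2}{k}.$$
This gives (C2) and $L_n^*\sim2|d|\sigma^2/\sqrt n$. The function $x\mapsto d^2/x+x$ has its only minimum on $(0,\infty)$ at $|d|$, and tends to infinity at both ends. Both limits now follow from Theorem 3.1. ∎

## 4 Proofs

By scaling, we take $\sigma^2=1$. Constants $C$ depend only on the law of the process. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_p$ for the $L^p$ norm. Series in the innovations are first restricted to finitely many terms. All bounds are uniform in the number of terms and pass to the limit.

Put $\theta=(K/n)^\delta$, so that $K/n\le\theta=o(\log^{-6}n)$. We have
$$b_K\le L_n^*,\qquad nL_n^*\to\infty. \tag{4.1}$$
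The limit holds because $nL_n^*\ge\min(nb_{k_0},k_0)$ for every fixed $k_0$. This is the only use of (C2).

### 4.1 Main lemmas for the proofs of Proposition 3.1 and Theorem 3.1

Let $Z_{t,1},Z_{t,2},\dots$ be the Gram–Schmidt orthonormalization of $X_{t-1},X_{t-2},\dots$ in $L^2$. Then $Z_{t,j}=p_j(B)X_t$, where $p_j$ is a real polynomial of degree $j$ without constant term. The functions $p_j(e^{i\lambda})$ are orthonormal in $L^2(\mu)$. Since (2.1) is the Wold decomposition,
$$m_t=\sum_{j\ge1}\beta_jZ_{t,j},\qquad b_k=\sum_{j>k}\beta_j^2.$$

Put $Z_t=(Z_{t,j})_{j\le K}$, $\beta=(\beta_j)_{j\le K}$ and $r_t=m_t-\beta^TZ_t$. There are $H_u\in\mathbb R^K$ and $\rho_u\in\mathbb R$, equal to zero for $u\le0$, such that
$$Z_t=\sum_uH_u\epsilon_{t-u},\quad \sum_uH_uH_u^T=I,\qquad r_t=\sum_u\rho_u\epsilon_{t-u},\quad \sum_u\rho_u^2=b_K .$$
Let $A_s$ be the $n\times K$ matrix whose row $t$ is $H_{t-s}^T$. The design matrix, with rows $Z_t^T$, is $\sum_s\epsilon_sA_s$, and
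$$\sum_sA_s^TA_s=nI,\qquad \|A_s\|\le1,\qquad \sum_s\|A_s\|_F^2=nK. \tag{4.2}$$
Put $\Gamma=\sum_sA_sA_s^T$, so that $\Gamma_{tt'}=\mathbb E\,Z_t^TZ_{t'}$.

Let $P_k$ be the projection on the first $k$ coordinates, and let $d_{t,k}=m_t-(P_k\beta)^TZ_t$. With sums over $t=1,\dots,n$, define
$$\hat G=\frac1n\sum_tZ_tZ_t^T,\quad \xi=\frac1n\sum_t\epsilon_tZ_t,\quad \eta=\frac1n\sum_tr_tZ_t,\quad \hat b=\frac1n\sum_tr_t^2,\quad \Lambda_k=\frac1n\sum_t\epsilon_td_{t,k}.$$

We shall truncate the innovations at a level $\tau\ge1$. Let $U_s=\mathrm{sign}(\epsilon_s)(|\epsilon_s|-\tau)_+$ and
$$\epsilon_s''=U_s-\mathbb E(U_s\mid\mathcal F_{s-1}),\quad \epsilon_s'=\epsilon_s-\epsilon_s'',\quad w_s=(\epsilon_s^2-\tau^2)_+,\quad \bar w_s=\mathbb E(w_s\mid\mathcal F_{s-1}).$$
Both $(\epsilon_s')$ and $(\epsilon_s'')$ are MDS, bounded in $L^4$ uniformly in $\tau$. Since $U_s^2\le w_s$,
$$|\epsilon_s'|\le2\tau,\qquad (\epsilon_s'')^2\le2w_s+2\bar w_s,\qquad \mathbb E\big((\epsilon_s'')^2\mid\mathcal F_{s-1}\big)\le\bar w_s,\qquad \mathbb Ew_s\le C\tau^{-2}. \tag{4.3}$$

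The first lemma is a second-moment version of the inequality for quadratic forms used by Benhenni, Girard and Louhichi (2020).

**Lemma 4.1.** *Let $(v_s)$ be one of $(\epsilon_s^2)$, $(w_s)$, $(\bar w_s)$. For deterministic coefficients, and uniformly in $\tau$,*
$$\mathrm{Var}\Big(\sum_sc_sv_s\Big)\le C\sum_sc_s^2,\qquad \mathrm{Var}\Big(\sum_{s,s'}c_{ss'}\epsilon_s\epsilon_{s'}\Big)\le C\sum_{s,s'}c_{ss'}^2 .$$

The second lemma contains everything we need from the doubling condition.

**Lemma 4.2.** *For every real sequence $(x_s)$,*
$$\|\Gamma\|\le Cn\theta,\qquad \Big\|\sum_sx_sA_s\Big\|_F^2\le Cn\theta\sum_sx_s^2. \tag{4.4}$$
*Moreover,*
$$\sup_{y\in\mathbb R^n,\ |y|=1}\mathbb E\Big(\sum_{t=1}^ny_tr_t\Big)^2=o(nL_n^*). \tag{4.5}$$

The remaining lemmas control the sample quantities.

**Lemma 4.3.** *$\|\hat G-I\|\to0$ in probability.*

**Lemma 4.4.** *For $1\le k\le K$,*
$$\mathbb E\,\big|\,n|P_k\xi|^2-k\,\big|\le Ck^{5/6}. \tag{4.6}$$
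*Moreover, $\max_{k\le K}\big||P_k\xi|^2-k/n\big|/L_n(k)\to0$ in probability.*

**Lemma 4.5.** *We have $|\eta|^2=o_P(L_n^*)$, $\ \hat b-b_K=o_P(L_n^*)$ and $\max_{k\le K}|\Lambda_k|/L_n(k)=o_P(1)$.*

#### 4.1.1 Proof of Lemma 4.1

For $(\epsilon_s^2)$ and $(w_s)$, the first bound follows from (C1) and $2|c_sc_{s'}|\le c_s^2+c_{s'}^2$. It extends to $(\bar w_s)$ because $(w_s-\bar w_s)$ is an MDS with bounded variance.

The inequalities of Burkholder (1973) and Minkowski give, for every MDS $(D_s)$,
$$\Big\|\sum_sD_s\Big\|_4^2\le C\sum_s\|D_s\|_4^2. \tag{4.7}$$
The off-diagonal part of the quadratic form is the martingale $\sum_s\epsilon_sW_s$, where $W_s=\sum_{s'<s}(c_{ss'}+c_{s's})\epsilon_{s'}$. Its variance is at most $\sum_s\|\epsilon_0\|_4^2\|W_s\|_4^2$. By (4.7), this is at most $C\sum_{s,s'}c_{ss'}^2$. The diagonal part is covered by the first bound. ∎

#### 4.1.2 Proof of Lemma 4.2

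In this proof we write $p(\lambda)$ for $p(e^{i\lambda})$, and distances are measured on the circle.

*A pointwise bound.* We first show that every complex polynomial $p$ of degree at most $\ell$, where $\ell\ge1$, satisfies
$$|p(\lambda)|^2\,\mu\big(J(\lambda,1/\ell)\big)\le C\int|p|^2d\mu. \tag{4.8}$$
Let $q(\omega)=\ell^{-1}\sum_{u=0}^{\ell-1}e^{iu(\omega-\lambda)}$. Then $q(\lambda)=1$, $|q|\le1$ and $|q(\omega)|\le C/(1+\ell|\omega-\lambda|)$. Choose an integer $\kappa\ge1$ with $D\le2^\kappa$, and let $\lambda_1$ be a maximum point of $|pq^\kappa|$.

The degree of $pq^\kappa$ is at most $(\kappa+1)\ell$. By Bernstein's inequality, $|pq^\kappa|\ge|p(\lambda)|/2$ on the arc $J_1=J(\lambda_1,1/(2(\kappa+1)\ell))$. Put $M=1+\ell|\lambda_1-\lambda|$. The bound on $q$ gives $|p|\ge C^{-1}M^\kappa|p(\lambda)|$ on $J_1$. By (2.3),
$$\mu\big(J(\lambda,1/\ell)\big)\le\mu\big(J(\lambda_1,M/\ell)\big)\le CM^\kappa\mu(J_1).$$
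Integrating $|p|^2$ over $J_1$ proves (4.8).

*A large sieve bound.* Divide the circle into $\lceil2\pi n\rceil$ equal arcs $J$, each of length at most $1/n$. For $y\in\mathbb R^n$ put $\hat y(\lambda)=\sum_ty_te^{it\lambda}$. We have
$$\sup_J|\hat y|^2\le|J|^{-1}\int_J|\hat y|^2d\lambda+2\int_J|\hat y\,\hat y'|\,d\lambda .$$
Summing over $J$ and using Parseval's identity gives $\sum_J\sup_J|\hat y|^2\le Cn|y|^2$. Hence, for every measure $\nu$,
$$\int|\hat y|^2d\nu\le Cn|y|^2\max_J\nu(J). \tag{4.9}$$

*Proof of (4.4).* Let $d\nu=\sum_{j\le K}|p_j|^2d\mu$. Apply (4.8) to $p=\sum_{j\le K}\overline{p_j(\lambda)}\,p_j$, and then use (2.4). For $\lambda\in J$ this gives
$$\sum_{j\le K}|p_j(\lambda)|^2\le\frac{C}{\mu(J(\lambda,1/K))}\le\frac{C\theta}{\mu(J(\lambda,1/n))}\le\frac{C\theta}{\mu(J)} .$$
So $\nu(J)\le C\theta$. Since $y^T\Gamma y=\int|\hat y|^2d\nu$, the first bound follows from (4.9).

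Let $Y$ be an $n\times K$ matrix with columns $Y_j$. By the Cauchy–Schwarz inequality and (4.9),
$$\sum_s\big(\mathrm{tr}\,Y^TA_s\big)^2=\int\Big|\sum_j\hat Y_j\,\overline{p_j}\Big|^2d\mu\le\sum_j\int|\hat Y_j|^2d\nu\le Cn\theta\|Y\|_F^2 .$$
This is the dual form of the second bound.

*Proof of (4.5).* Let $a=1-\sum_{j\le K}\beta_jp_j$. Then $r_t=a(B)X_t-\epsilon_t$. Its spectral measure is $d\nu_r=|a\psi-1|^2d\lambda/2\pi$, with total mass $b_K$.

Fix $\gamma\in(0,1/2)$ and let $\ell=\lfloor\gamma n\rfloor$, which exceeds $K$ for large $n$. With $q$ as above, $\int|aq|^2d\mu\le2b_K+2/\ell$. Apply (4.8) to $aq$, whose degree is at most $2\ell$, and use (2.4). For $\lambda\in J$ we get $|a(\lambda)|^2\le C\gamma^\delta(b_K+1/\ell)/\mu(J)$. Therefore
$$\nu_r(J)\le2\int_J|a|^2d\mu+\frac1n\le C\gamma^\delta\Big(b_K+\frac1\ell\Big)+\frac1n .$$
By (4.1), $\limsup_n\max_J\nu_r(J)/L_n^*\le C\gamma^\delta$. Let $\gamma\to0$ and apply (4.9). ∎

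#### 4.1.3 Proof of Lemma 4.3

Take $\tau=\log n$. Write the design matrix as $\mathbf Z'+\mathbf Z''$, where $\mathbf Z'=\sum_s\epsilon_s'A_s$ and $\mathbf Z''=\sum_s\epsilon_s''A_s$. It suffices to prove
$$\|\mathbf Z''\|=o_P(\sqrt n),\qquad \|\mathbf Z'^T\mathbf Z'-nI\|=o_P(n). \tag{4.10}$$

*Step 1: the diagonal terms.* Let $(M_s)$ be either $(A_s^TA_s)$ or $(A_sA_s^T)$. By (4.2) and (4.4), $\|\sum_sM_s\|\le Cn$ and $\sum_s\|M_s\|_F^2\le nK$. Lemma 4.1, applied to each entry, gives
$$\mathbb E\Big\|\sum_s(v_s-\mathbb Ev_s)M_s\Big\|_F^2\le CnK=o(n^2/\log^6n).$$
Together with (4.3), this yields
$$\Big\|\sum_s\epsilon_s^2A_s^TA_s-nI\Big\|=o_P(n),\qquad \Big\|\sum_s(w_s+\bar w_s)M_s\Big\|=O_P\Big(\frac n{\log^2n}\Big). \tag{4.11}$$
In particular, $\sum_s(\epsilon_s'')^2|A_sx|^2=o_P(n)$ uniformly over unit vectors $x$. The triangle inequality in $\ell^2$ with weights $|A_sx|^2$ then gives
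$$\Big\|\sum_s(\epsilon_s')^2A_s^TA_s-nI\Big\|=o_P(n). \tag{4.12}$$

*Step 2: the large innovations.* We use the matrix Freedman inequality (Tropp, 2011, Corollary 1.3). Let $(D_s)$ be $n\times K$ martingale differences with $\|D_s\|\le R$. Let $V$ be the larger of the operator norms of $\sum_s\mathbb E(D_sD_s^T\mid\mathcal F_{s-1})$ and $\sum_s\mathbb E(D_s^TD_s\mid\mathcal F_{s-1})$. Then
$$\mathbb P\Big(\Big\|\sum_sD_s\Big\|\ge x,\ V\le v\Big)\le(n+K)\exp\Big(-\frac{x^2/2}{v+Rx/3}\Big).$$

Put $R=2\sqrt{K\log n}$. Let $\chi_s$ be $\epsilon_s''\mathbf 1\{|\epsilon_s''|\le R/2\}$ minus its conditional expectation given $\mathcal F_{s-1}$. The MDS $(\epsilon_s''-\chi_s)$ has variance at most $C/R^2$, so
$$\mathbb E\Big\|\sum_s(\epsilon_s''-\chi_s)A_s\Big\|_F^2\le CnK/R^2=o(n).$$
Now take $D_s=\chi_sA_s$, $v=n/\log^{3/2}n$ and $x=\gamma\sqrt n$, with $\gamma>0$ fixed. The conditional variance of $\chi_s$ is at most $\bar w_s$, so $\mathbb P(V>v)\to0$ by (4.11). Both $x^2/v$ and $x/R$ are of larger order than $\log n$. Thus $\|\sum_s\chi_sA_s\|=o_P(\sqrt n)$, and the first part of (4.10) follows.

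*Step 3: the off-diagonal terms.* Put $B_{ss'}=A_s^TA_{s'}$ and
$$\Phi(x)=\Big\|\sum_{s\ne s'}x_sx_{s'}B_{ss'}\Big\|.$$
The function $\Phi$ is convex in each coordinate. Among centered laws on $[-2\tau,2\tau]$, the uniform law on the two endpoints maximizes the expectation of every convex function. We can therefore replace the variables $\epsilon_s'$ one at a time, starting from the last, by $2\tau e_s$, where the $e_s$ are independent random signs. This gives $\mathbb E\Phi(\epsilon')\le4\tau^2\mathbb E\Phi(e)$.

Let $(e_s')$ be an independent copy of $(e_s)$. The decoupling inequality (Foucart and Rauhut, 2013, Theorem 8.11) states that $\mathbb E\Phi(e)\le4\mathbb E\|\sum_{s,s'}e_se_{s'}'B_{ss'}\|$. Hence
$$\mathbb E\Phi(\epsilon')\le16\tau^2\,\mathbb E\Big\|\sum_{s,s'}e_se_{s'}'B_{ss'}\Big\|. \tag{4.13}$$

Let $q$ be an even integer and let $\|\cdot\|_{S_q}$ be the Schatten norm. The noncommutative Khintchine inequality (Lust-Piquard, 1986; Buchholz, 2001) states that
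$$\Big(\mathbb E\Big\|\sum_se_sN_s\Big\|_{S_q}^q\Big)^{1/q}\le C\sqrt q\,\max\big(\|\mathrm{row}(N_s)\|_{S_q},\|\mathrm{col}(N_s)\|_{S_q}\big),$$
where row and col denote the block row and block column formed by the matrices $N_s$. Apply it to $e$ and then to $e'$. The expectation on the right of (4.13) is at most $Cq$ times the largest $S_q$ norm of four block matrices. We first bound their operator norms.

The first two are the row and the column of all the $B_{ss'}$. Each has squared norm
$$\Big\|\sum_sA_s^T\Gamma A_s\Big\|\le n\|\Gamma\|\le Cn^2\theta.$$
The third has $A_s^TA_{s'}$ in position $(s,s')$. Its norm is $\|\Gamma\|\le Cn\theta$.

The fourth has $A_{s'}^TA_s$ in position $(s,s')$. Given vectors $x_s,y_s\in\mathbb R^K$, put $E^i=\sum_sx_{s,i}A_s$ and $F^j=\sum_sy_{s,j}A_s$. By the Cauchy–Schwarz inequality and (4.4),
$$\sum_{s,s'}x_s^TA_{s'}^TA_s\,y_{s'}=\sum_{t,i,j}E^i_{tj}F^j_{ti}\le Cn\theta\Big(\sum_s|x_s|^2\Big)^{1/2}\Big(\sum_s|y_s|^2\Big)^{1/2}.$$

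All four operator norms are thus at most $Cn\sqrt\theta$. The four matrices have the same squared Frobenius norm, namely $\mathrm{tr}\,\Gamma^2\le Cn^3\theta$. Since $\|N\|_{S_q}^q\le\|N\|^{q-2}\|N\|_F^2$, their $S_q$ norms are at most $Cn^{1+1/q}\sqrt\theta$. With $q=2\lceil\log n\rceil$ we obtain
$$\mathbb E\Phi(\epsilon')\le Cn\sqrt\theta\,\log^3n=o(n).$$
Together with (4.12), this proves the second part of (4.10). ∎

#### 4.1.4 Proof of Lemma 4.4

Fix $k$ and take $\tau=k^{1/6}$. In the proof of (4.6), $Z_t$ and $H_u$ stand for their first $k$ coordinates. Thus $\sum_uH_uH_u^T=I_k$ and $\sum_u|H_u|^2=k$. By Lemma 4.1 and (4.7),
$$\big\||Z_t|^2-k\big\|_2\le C\sqrt k,\qquad \|h^TZ_t\|_4\le C|h|\quad\text{for }h\in\mathbb R^k. \tag{4.14}$$

*Truncation.* Let $S_t=\sum_{s=1}^t\epsilon_sZ_s$. Define $S_t'$ and $S_t''$ by replacing $\epsilon_s$ with $\epsilon_s'$ and $\epsilon_s''$, leaving $Z_s$ unchanged. By orthogonality, (4.3) and (4.14),
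$$\mathbb E|S_n''|^2=n\,\mathbb E\big((\epsilon_0'')^2|Z_0|^2\big)\le Cn(k\tau^{-2}+\sqrt k)\le Cnk^{2/3}.$$
In the same way $\mathbb E|S_n|^2\le Cnk$. Hence $\mathbb E\big||S_n|^2-|S_n'|^2\big|\le Cnk^{5/6}$, and it remains to study
$$|S_n'|^2=\sum_{t=1}^n(\epsilon_t')^2|Z_t|^2+2\sum_{t=1}^n\epsilon_t'\,Z_t^TS_{t-1}'. \tag{4.15}$$

*The first sum.* Its difference from $nk$ is
$$\sum_t(\epsilon_t')^2(|Z_t|^2-k)+k\sum_t\big((\epsilon_t')^2-\epsilon_t^2\big)+k\sum_t(\epsilon_t^2-1).$$
The $L^1$ norms of these terms are at most $Cn\sqrt k$, $Cnk/\tau$ and $Ck\sqrt n$. Each is at most $Cnk^{5/6}$.

*The second sum.* We claim that
$$\mathbb E(Z_t^TS_{t-1}')^2\le C\tau^2nk. \tag{4.16}$$
Write $Z_t^TS_{t-1}'=\sum_{s=1}^{t-1}\sum_{v<t}\epsilon_s'\epsilon_v\,H_{t-v}^TZ_s$, and split the sum according to the position of $v$.

The terms with $v>s$ form the martingale $\sum_{v=2}^{t-1}\epsilon_vH_{t-v}^TS_{v-1}'$. By (4.7) and (4.14), $\|h^TS_{v-1}'\|_4^2\le C\tau^2n|h|^2$. The second moment of this martingale is therefore at most $C\tau^2n\sum_u|H_u|^2=C\tau^2nk$.

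The terms with $v=s$ have total $L^2$ norm at most $C\tau\sum_{u=1}^n|H_u|\le C\tau\sqrt{nk}$.

The terms with $v<s$ form the martingale $\sum_{s=1}^{t-1}\epsilon_s'W_s$, where
$$W_s=\sum_{v,v'<s}H_{t-v}^TH_{s-v'}\,\epsilon_v\epsilon_{v'} .$$
Lemma 4.1 gives $\mathrm{Var}\,W_s\le C\sum_v|H_{t-v}|^2\le Ck$. The mean of $W_s$ is the $(t,s)$ entry of the matrix $\Gamma_k=(\mathbb E\,Z_t^TZ_s)_{t,s\le n}$. This matrix satisfies $0\preceq\Gamma_k\preceq\Gamma$, and its diagonal entries equal $k$. Hence
$$\sum_s(\mathbb EW_s)^2\le(\Gamma_k^2)_{tt}\le k\|\Gamma\|\le Cnk .$$
This martingale also has second moment at most $C\tau^2nk$, which proves (4.16).

The second sum in (4.15) is a martingale. By (4.16), its $L^2$ norm is at most $C\tau^2n\sqrt k=Cnk^{5/6}$. Since $|S_n|=n|P_k\xi|$, (4.6) is proved.

*Uniformity in $k$.* Fix $\gamma\in(0,1)$ and an integer $k_0\ge2/\gamma$. For $k\le k_0$, the difference $|P_k\xi|^2-k/n$ is $O_P(1/n)$, which is $o_P(L_n^*)$ by (4.1).

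If $K>k_0$, define $k_{i+1}=\min(K,\lfloor(1+\gamma)k_i\rfloor)$ until $K$ is reached. By (4.6), the probability that $|n|P_k\xi|^2-k|>\gamma k$ at some point of this grid is at most $C_\gamma k_0^{-1/6}$. The quantity $|P_k\xi|^2$ increases with $k$. Outside that event we thus have $|n|P_k\xi|^2-k|\le3\gamma k$ for all $k_0\le k\le K$. Since $k\le nL_n(k)$, the result follows by letting $n\to\infty$, then $k_0\to\infty$, then $\gamma\to0$. ∎

#### 4.1.5 Proof of Lemma 4.5

The vector $\eta$ is a centered quadratic form with coefficients $n^{-1}\sum_tH_{t-s}\rho_{t-s'}$. Let $y^{s'}=(\rho_{t-s'})_{1\le t\le n}$, so that $\sum_{s'}|y^{s'}|^2=nb_K$. Lemma 4.1 and (4.4) give
$$\mathbb E|\eta|^2\le\frac C{n^2}\sum_{s'}(y^{s'})^T\Gamma y^{s'}\le C\theta b_K=o(L_n^*).$$
The same computation, with (4.5) in place of (4.4), gives $\mathrm{Var}\,\hat b=o(b_KL_n^*)$. Since $\mathbb E\hat b=b_K\le L_n^*$, the second assertion follows.

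By orthogonality and (4.7), for $k\le l$,
$$\mathbb E(n\Lambda_k)^2\le Cnb_k,\qquad \mathbb E(n\Lambda_k-n\Lambda_l)^2\le Cn(b_k-b_l).$$
For $R\ge2$, the set $\mathcal K_R=\{k\le K:\ k\le R,\ nb_k\le R\}$ is an interval with at most $R$ points. An increment from its left endpoint is a sum of at most $C\log R$ increments over dyadic blocks, at most one of each length. For each length, the expected squared increments of $n\Lambda_k$ over all the blocks sum to at most $CR$. This chaining argument, that of Rademacher and Menshov, gives
$$\mathbb E\max_{k\in\mathcal K_R}(n\Lambda_k)^2\le CR\log^2R .$$
Every $k$ with $R/2<nL_n(k)\le R$ belongs to $\mathcal K_R$. Hence
$$\mathbb E\max_{k\le K}\Big(\frac{\Lambda_k}{L_n(k)}\Big)^2\le C\sum_{i:\ 2^i\ge nL_n^*}i^2\,2^{-i},$$
which tends to zero by (4.1). ∎

### 4.2 Proof of Proposition 3.1

From now on, all terms $o_P(\cdot)$ are uniform in $k\le K$. Identify $\mathbb R^k$ with the range of $P_k$, and let $\hat G_k$ be the leading $k\times k$ block of $\hat G$. By Lemma 4.3, these blocks are all invertible with probability tending to one, and $\|\hat G_k^{-1}-I\|=o_P(1)$.

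Write $\hat m_t(k)=\hat\beta(k)^TZ_t$. Since $X_t=(P_k\beta)^TZ_t+d_{t,k}+\epsilon_t$, the normal equations give
$$\hat\beta(k)-P_k\beta=\hat G_k^{-1}g_k,\qquad g_k=P_k\big(\xi+\eta+(\hat G-I)(I-P_k)\beta\big).$$
We have $|(I-P_k)\beta|^2\le b_k$. Lemmas 4.3 and 4.5 therefore give $|g_k-P_k\xi|^2=o_P(L_n(k))$. By Lemma 4.4,
$$|\hat G_k^{-1}g_k|^2=\frac kn+o_P(L_n(k)),\qquad g_k^T\hat G_k^{-1}g_k=\frac kn+o_P(L_n(k)). \tag{4.17}$$
By orthonormality,
$$Q_n(k)=|\beta-\hat\beta(k)|^2+b_K=b_k+|\hat G_k^{-1}g_k|^2.$$
This proves the assertion for $Q_n$.

Lemmas 4.3 and 4.5 also give, uniformly in $x\in\mathbb R^K$,
$$\frac1n\sum_{t=1}^n(x^TZ_t+r_t)^2=x^T\hat Gx+2x^T\eta+\hat b=|x|^2+b_K+o_P\big(|x|^2+L_n^*\big). \tag{4.18}$$
By stationarity, the same uniform approximation holds for the average over $n<t\le2n$. Taking $x=\beta-\hat\beta(k)$ proves the assertions for $T_n$ and $T_n^+$. ∎

### 4.3 Proof of Theorem 3.1

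Let $\bar\sigma^2=n^{-1}\sum_{t=1}^n\epsilon_t^2$. It does not depend on $k$, and it tends to $1$ in probability by Lemma 4.1. We have
$$\hat\sigma_k^2=\bar\sigma^2+2\Lambda_k+\frac1n\sum_{t=1}^nd_{t,k}^2-g_k^T\hat G_k^{-1}g_k .$$
Apply Lemma 4.5, (4.17), and (4.18) with $x=(I-P_k)\beta$. This gives
$$\hat\sigma_k^2=\bar\sigma^2+b_k-\frac kn+o_P(L_n(k)).$$
In particular, $|\hat\sigma_k^2-1|\le o_P(1)+(1+o_P(1))L_n(k)$. Since $K/n\to0$, each criterion in (2.2) equals $\hat\sigma_k^2+2k/n+o_P(L_n(k))$. Therefore
$$\mathrm{Cr}(k)=\bar\sigma^2+L_n(k)\big(1+o_P(1)\big).$$
Comparing $\hat k$ with a minimizer of $L_n$ gives $L_n(\hat k)/L_n^*\to1$ in probability. The other two limits follow from Proposition 3.1. ∎

### 4.4 Proof of Theorem 3.2

Throughout this subsection, $K=\lfloor\sqrt n\rfloor$, $k_1=\lfloor n^{1/4}\rfloor$ and
$$\mathcal E_n=\{Q_n(\hat k)>2Q_n(k_1)\}.$$
We first show that adding a small random level to a short memory process makes $\mathcal E_n$ occur with probability bounded away from zero. We then imitate such levels by very persistent autoregressions.

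#### 4.4.1 Step 1: adding a random level

Let $Y$ be a centered stationary Gaussian process with a positive rational spectral density, scaled to have innovation variance one. In this step the notation of Subsection 4.1 refers to $Y$. The bounds (4.4) and (4.6) and Lemma 4.3 apply, since their proofs do not use (C2).

Let $a_k=1-\sum_{j\le k}\beta_jp_j$. For such an ARMA process, $b_k$ decreases geometrically and $a_k(1)\to1/\psi(1)\ne0$ (Baxter, 1962). Here polynomials are evaluated at $z=1$. The backward prediction filter is the reversal of the forward one, so $p_{k+1}(1)^2=a_k(1)^2/\sigma_k^2$. The vector $\varpi=(p_j(1)/a_K(1))_{j\le K}$ therefore satisfies
$$|\varpi|^2\sim\sqrt n,\qquad |P_{k_1}\varpi|^2\sim n^{1/4}.$$

Let $V$ be a centered normal variable with variance $1/(10\sqrt n)$, independent of $Y$. Consider $X_t=Y_t+V/a_K(1)$, and define $Q_n$ for this process with $\sigma^2=1$. If we use the coefficients $\beta+x$ on the regressors $p_j(B)X_t$, the residual is
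$$\epsilon_t+r_t-x^TZ_t+y(x),\qquad y(x)=V(1-x^T\varpi).$$
The excess prediction error on an independent copy is
$$b_K+|x|^2+\frac{(1-x^T\varpi)^2}{10\sqrt n}. \tag{4.19}$$

By (4.4), $|n^{-1}\sum_tZ_t|=o_P(1)$. Also $n^{-1}\sum_t\epsilon_t=O_P(n^{-1/2})$, and $b_K$ is smaller than any power of $1/n$. By Lemma 4.3, the mean squared residual on the sample is therefore
$$\bar\sigma^2-2x^T\xi+(1+o_P(1))\big(|x|^2+y(x)^2\big)+o_P(n^{-1/2}), \tag{4.20}$$
uniformly in $x$. By (4.6), $|\xi|^2=(1+o_P(1))n^{-1/2}$.

*The selected order.* At order $K$, the choice $x=\varpi/|\varpi|^2$ gives $y(x)=0$. Hence $\hat\sigma_K^2\le\bar\sigma^2+(3+o_P(1))n^{-1/2}$, and
$$\hat\sigma_{\hat k}^2\le\mathrm{Cr}(\hat k)\le\mathrm{Cr}(K)\le\bar\sigma^2+(5+o_P(1))n^{-1/2}.$$
Let $\hat x$ correspond to the fit of order $\hat k$. Completing the square in (4.20) gives $y(\hat x)^2\le(6+o_P(1))n^{-1/2}$.

Suppose that $\sqrt n\,V^2\ge25$. Outside an event of vanishing probability, we then have $\hat x^T\varpi\ge1/2$. By (4.19),
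$$Q_n(\hat k)\ge|\hat x|^2\ge\frac{1+o(1)}{4\sqrt n}.$$

*The order $k_1$.* For this fit, $x=z-(I-P_{k_1})\beta$ with $z\in\mathbb R^{k_1}$. The second term is smaller than any power of $1/n$. Compare (4.20) at the least squares solution and at $z=0$. Since $V^2=O_P(n^{-1/2})$, we get
$$(1+o_P(1))|z|^2\le3|z|\big(|P_{k_1}\xi|+V^2|P_{k_1}\varpi|\big)+o_P(n^{-1/2})=|z|\,O_P(n^{-3/8})+o_P(n^{-1/2}).$$
Thus $|z|=o_P(n^{-1/4})$ and $x^T\varpi=o_P(1)$. By (4.19), $Q_n(k_1)=(1+o_P(1))/(10\sqrt n)$.

Put $c_0=\frac12\mathbb P(\chi_1^2\ge250)>0$. We have shown that $\mathbb P(\mathcal E_n)>c_0$ for all large $n$. The constant $c_0$ does not depend on $Y$, and the variance of the added level tends to zero. The event $\mathcal E_n$ is scale invariant, so the normalization of $Y$ plays no role.

#### 4.4.2 Step 2: stability of the event

Fix $n$. For a centered Gaussian process, $\mathbb P(\mathcal E_n)$ depends only on $\sigma^2$ and on the covariance matrix of the $n+K$ observations. It is lower semicontinuous in these parameters wherever that matrix is nonsingular. Indeed, the density of the data is continuous in the parameters, and so is each $Q_n(k)$ for fixed data. The inequality defining $\mathcal E_n$ is strict, so Fatou's lemma applies.

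By Kolmogorov's formula, $\log\sigma^2=\int\log f\,d\lambda/2\pi$. Adding a density $g$ to a density $f\ge1$ therefore increases $\log\sigma^2$ by at most $\int\log(1+g)\,d\lambda/2\pi$. This is at most the variance of the added process.

Let $\Pi_\varphi(\lambda)=(1-\varphi^2)/|1-\varphi e^{i\lambda}|^2$ be the density of an AR(1) process with variance one. For fixed $v$, we have $\int\log(1+v\Pi_\varphi)\le\int\sqrt{v\Pi_\varphi}$, which tends to zero as $\varphi\uparrow1$. The covariances $v\varphi^{|j|}$ tend to those of a constant level with variance $v$.

For densities $f\ge1$, the inequality $\mathbb P(\mathcal E_n)>c_0$ is thus preserved by two operations. We may replace the level in Step 1 by a Gaussian AR(1) process with the same variance and with $\varphi$ close to $1$. We may then add any independent Gaussian process that has a spectral density and a small enough variance.

#### 4.4.3 End of the proof of Theorem 3.2

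Start from $f_0=1$, $n_0=1$ and $\gamma_0=1$. Given the rational density $f_{i-1}\ge1$, apply Step 1 with $n_i>n_{i-1}$ so large that the added level has variance $v_i\le2^{-i}\min_{j<i}\gamma_j$.

By Step 2, choose $\varphi_i$ so close to $1$ that $v_i/(1-\varphi_i)\ge i$ and that $\mathbb P(\mathcal E_{n_i})>c_0$ under the density
$$f_i=f_{i-1}+v_i\Pi_{\varphi_i}.$$
Then choose $\gamma_i>0$ such that this inequality survives the addition of any spectral density of variance at most $\gamma_i$.

Let $X$ be the Gaussian process with density $f=1+\sum_iv_i\Pi_{\varphi_i}$. Since $\sum_{j>i}v_j\le\gamma_i$, it satisfies $\mathbb P(\mathcal E_{n_i})>c_0$ for every $i$. The density $f$ is integrable and at least $1$. Hence $X$ is purely nondeterministic with i.i.d. normal innovations, and (C1) holds. Finally, $f$ is not essentially bounded, so $X$ is not an autoregression of finite order, and (C2) holds. ∎
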